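\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\wto{\rightharpoonup}
\def\bH{{\boldsymbol H}}
\def\bV{{\boldsymbol V}}
\def\bZ{{\boldsymbol Z}}
\def\bu{{\boldsymbol u}}
\def\bv{{\boldsymbol v}}
\def\bw{{\boldsymbol w}}
\def\bz{{\boldsymbol z}}
\def\bp{{\boldsymbol p}}
\def\bq{{\boldsymbol q}}
\def\bff{{\boldsymbol f}}
\def\bg{{\boldsymbol g}}
\def\bh{{\boldsymbol h}}
\def\bmu{{\boldsymbol\mu}}
\def\bxi{{\boldsymbol\xi}}
\def\bpi{{\boldsymbol\pi}}
\def\bone{{\boldsymbol 1}}
\def\hb{\widehat\beta}
\def\cL{\mathcal L}

\title{The Cahn--Hilliard equation with forward-backward dynamic boundary condition on rough domains: sharp rates for vanishing surface diffusion}
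\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limit of vanishing surface diffusion, $\delta\searrow0$, is studied for the Cahn--Hilliard equation with a dynamic boundary condition of Cahn--Hilliard type. The domain is only Lipschitz, the dimension is arbitrary, and the maximal monotone graphs in the bulk and on the boundary are unrelated. We prove that the solutions converge, that the limiting forward-backward boundary inclusion holds almost everywhere, and that the error is $o(\delta^{1/2})$. We then determine how the rate depends on the boundary. On a $C^{1,\alpha}$ domain it is $\delta^{1/2+\alpha}$ for $\alpha<1/2$, $\delta|\ln\delta|^{1/2}$ for $\alpha=1/2$, and $\delta$ for $\alpha>1/2$. All these rates, including the logarithm and the Lipschitz endpoint, are optimal in every dimension.

\medskip
\noindent\textbf{AMS (MOS) subject classification:} 35K61, 35K25, 35B25, 35B65, 35J87.
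\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with boundary $\Gamma$, and let $T>0$. The subject of this paper is the Cahn--Hilliard system
\begin{align}
\partial_tu-\Delta\mu=0\qquad&\text{in }Q:=\Omega\times(0,T),\label{e1}\\
\mu\in-\Delta u+\beta(u)+\pi(u)-f\qquad&\text{in }Q,
\end{align}
for a phase variable $u$ and a chemical potential $\mu$. Their traces $u_\Gamma$ and $\mu_\Gamma$ evolve according to
\begin{align}
\partial_tu_\Gamma+\partial_\nu\mu-\Delta_\Gamma\mu_\Gamma=0\qquad&\text{on }\Sigma:=\Gamma\times(0,T),\label{e3}\\
\mu_\Gamma\in\partial_\nu u-\delta\Delta_\Gamma u_\Gamma+\beta_\Gamma(u_\Gamma)+\pi_\Gamma(u_\Gamma)-f_\Gamma\qquad&\text{on }\Sigma,\label{e4}
\end{align}
and the initial state is prescribed:
\begin{equation}\label{e5}
u(0)=u_0\ \text{ in }\Omega,\qquad u_\Gamma(0)=u_{0\Gamma}\ \text{ on }\Gamma.
\end{equation}
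Here $\nu$ is the outer normal, $\Delta_\Gamma$ is the Laplace--Beltrami operator, and $\delta\ge0$. The sums $\beta+\pi$ and $\beta_\Gamma+\pi_\Gamma$ come from double-well potentials. The graphs $\beta,\beta_\Gamma$ are maximal monotone and $\pi,\pi_\Gamma$ are Lipschitz functions. The regular, logarithmic and double obstacle potentials correspond to $\pi(r)=-cr$ and
\[
\beta(r)=r^3,\qquad \beta(r)=\ln\frac{1+r}{1-r},\qquad \beta=\partial I_{[-1,1]},
\]
respectively. When $\delta=0$, inserting \eqref{e4} in \eqref{e3} produces a surface diffusion that runs backward wherever the boundary potential is concave. We ask how fast the solutions approach this forward-backward regime as $\delta\searrow0$.

Let us review what is known. The bulk equation goes back to \cite{CH}, and the boundary dynamics to \cite{GMS}. For $\delta>0$, well-posedness with non-smooth potentials was proved in \cite{CF15}, assuming that $\beta_\Gamma$ dominates $\beta$. Without domination a dynamic boundary condition may fail in its literal form, and variational solutions are used instead \cite{MZ}. The closest work to ours is that of Colli, Fukao and Scarpa \cite{CFS}, set in smooth domains of dimension two or three. Under domination, they prove convergence to a well-posed limit problem in which \eqref{e4} holds in $H^{-1/2}(\Gamma)$. If the two graphs have the same growth, they obtain \eqref{e4} almost everywhere and an error of order $\delta^{1/2}$. The Liu--Wu model is treated in the same way in \cite{CFS2}. Vanishing surface diffusion for other couplings is studied in \cite{CF20,CF25,LW}.

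We first show that the convergence theorem of \cite{CFS} holds on every Lipschitz domain and for every pair of graphs. In this generality the limiting boundary inclusion holds almost everywhere, provided that it takes into account the constraint imposed by the bulk potential, and the error is $o(\delta^{1/2})$. Our main result is that on a $C^{1,\alpha}$ domain, $0<\alpha<1$, the error has order
\begin{equation}\label{rho}
\rho_\alpha(\delta):=
\begin{cases}
\delta^{1/2+\alpha}&\text{if }\alpha<1/2,\\
\delta\,(1+|\ln\delta|)^{1/2}&\text{if }\alpha=1/2,\\
\delta&\text{if }\alpha>1/2,
\end{cases}
\end{equation}
if $f_\Gamma$ has $\min\{\alpha,1/2\}$ derivatives in $L^2$. Examples with Lipschitz continuous sources show that none of these bounds can be improved. In particular, first-order convergence holds throughout the class $C^{1,\alpha}$ if and only if $\alpha>1/2$. Optimality refers to each class as a whole. We do not determine the rate on special Lipschitz domains such as polyhedra.

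The proofs rest on regularity estimates for the stationary problem with $\delta=0$ whose constants do not depend on the graphs. On Lipschitz domains we prove a nonlinear version of the Rellich--Ne\v cas estimate \cite[Thm.~4.24]{McL} by translations, in the spirit of Savar\'e \cite{Sav}. On $C^{1,\alpha}$ domains we use tangential differences, as Brezis \cite{Br72} and Miranville and Zelik \cite{MZ} did for smooth boundaries. The difficulty is that flattening a rough boundary puts rough weights in front of both graphs. We therefore construct a chart that preserves surface measure exactly and volume up to a quadratic error. It combines the theorem of Dacorogna and Moser \cite{DM}, the mollified flattening associated with Dahlberg, Kenig and Stein (see \cite{Da}), and a formula of Bogovski\u\i\ type \cite{Bo}. For the lower bounds we prescribe the Cauchy data of a solution and recover the domain by conformal mapping.

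Section~\ref{s2} contains the setting and the statements. Section~\ref{s3} gives the proofs, starting from the uniform estimates and ending with the error bounds and their optimality. The two geometric constructions are in the Appendix.

\section{Setting and main results}\label{s2}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded connected open set that lies locally on one side of a Lipschitz graph. We make two standing assumptions.
\begin{description}
\item[A1] $\beta=\partial\hb$ and $\beta_\Gamma=\partial\hb_\Gamma$, where $\hb,\hb_\Gamma:\R\to[0,+\infty]$ are convex, lower semicontinuous, and vanish at $0$.
\item[A2] $\pi,\pi_\Gamma:\R\to\R$ are Lipschitz continuous with constant $L$. Their primitives vanishing at $0$ are $\widehat\pi,\widehat\pi_\Gamma$.
\end{description}
The domination condition of \cite{CFS}, written for the minimal sections, is
\begin{equation}\label{dom}
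D(\beta_\Gamma)\subseteq D(\beta),\qquad|\beta^\circ|\le M(1+|\beta_\Gamma^\circ|)\ \text{ on }D(\beta_\Gamma),\quad\text{for some }M\ge1.
\end{equation}
It is assumed only where we say so.

\subsection{Variational setting}

We keep the notation of \cite{CFS}. Thus $H=L^2(\Omega)$, $V=H^1(\Omega)$, $H_\Gamma=L^2(\Gamma)$, $Z_\Gamma=H^{1/2}(\Gamma)$, $V_\Gamma=H^1(\Gamma)$, and
\[
\bH:=H\times H_\Gamma,\qquad \bZ:=\{(z,z_\Gamma)\in V\times Z_\Gamma:z_\Gamma=z_{|\Gamma}\},\qquad\bV:=\bZ\cap(V\times V_\Gamma).
\]
Bold letters denote pairs $\bz=(z,z_\Gamma)$, and $\bpi(\bz):=(\pi(z),\pi_\Gamma(z_\Gamma))$. The norms $\|\bz\|_\bZ$ and $\|z\|_V$ are equivalent on $\bZ$, and $\bZ$ embeds compactly in $\bH\subset\bV^*$. Let $\bV_\delta:=\bV$ for $\delta>0$ and $\bV_\delta:=\bZ$ for $\delta=0$. On $\bV_\delta$ we define
\[
a_\delta(\bv,\bz):=\int_\Omega\nabla v\cdot\nabla z+\delta\int_\Gamma\nabla_\Gamma v_\Gamma\cdot\nabla_\Gamma z_\Gamma,\qquad
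\|\bz\|_\delta^2:=\|\bz\|_\bZ^2+\delta\|\nabla_\Gamma z_\Gamma\|_{H_\Gamma}^2.
\]
The mean of $\bz\in\bV^*$ is $m(\bz):=\langle\bz,\bone\rangle/(|\Omega|+|\Gamma|)$. Let $\cL:\bV\to\bV^*$ be the operator of the form $a_1$. By the Poincar\'e inequality, it is an isomorphism between the subspaces of zero mean. Hence
\[
\|\bz\|_*^2:=\langle\bz-m(\bz)\bone,\cL^{-1}(\bz-m(\bz)\bone)\rangle+|m(\bz)|^2
\]
defines an equivalent Hilbert norm on $\bV^*$. By compactness, for every $\eps>0$,
\begin{equation}\label{ehr}
\|\bz\|_\bH^2\le\eps\|\nabla z\|_H^2+C_\eps\|\bz\|_*^2\qquad\forall\,\bz\in\bZ.
\end{equation}
Errors will be measured by
\[
\mathcal N_\delta(\bw):=\|\bw\|_{C^0([0,T];\bV^*)}+\Bigl(\int_0^T\|\bw\|_\delta^2\Bigr)^{1/2}.
\]
The norm used in \cite{CFS} is $\mathcal N_0\le\mathcal N_\delta$.

\subsection{Concept of solution}

For $\delta\in[0,1]$ let
\[
E_\delta(\bz):=\frac12a_\delta(\bz,\bz)+B(\bz),\qquad B(\bz):=\int_\Omega\hb(z)+\int_\Gamma\hb_\Gamma(z_\Gamma),
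\]
with $E_\delta:=+\infty$ on $\bH\setminus\bV_\delta$. This functional is proper, convex and lower semicontinuous on $\bH$. The inclusion $\bp\in\partial E_\delta(\bu)$ means that $E_\delta(\bu)<\infty$ and
\begin{equation}\label{vi}
a_\delta(\bu,\bu-\bz)+B(\bu)\le B(\bz)+(\bp,\bu-\bz)_\bH\qquad\forall\,\bz\in\bV_\delta.
\end{equation}

\begin{defin}
The data $(\bu_0,\bff)$ are \emph{$\delta$-admissible} if
\begin{gather*}
E_\delta(\bu_0)<\infty,\qquad m(\bu_0)\in\mathcal I:=\operatorname{Int}\bigl(D(\beta)\cap D(\beta_\Gamma)\bigr),\\
\bff=\bg+\bh,\qquad\bg\in W^{1,1}(0,T;\bH),\qquad\bh\in L^2(0,T;\bV).
\end{gather*}
A \emph{solution} of \eqref{e1}--\eqref{e5} is a pair
\[
\bu\in H^1(0,T;\bV^*)\cap L^\infty(0,T;\bZ),\qquad\bmu\in L^2(0,T;\bV),
\]
such that $\bu(0)=\bu_0$ and, almost everywhere in $(0,T)$,
\begin{equation}\label{sol}
\partial_t\bu+\cL\bmu=0,\qquad\bp:=\bmu+\bff-\bpi(\bu)\in\partial E_\delta(\bu).
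\end{equation}
\end{defin}

Under \eqref{dom}, these are the hypotheses on the data made in \cite{CFS}. Every solution conserves $m(\bu)$. The pointwise meaning of \eqref{sol} is given in Theorem~\ref{t3}.

\subsection{Main results}

We begin with well-posedness and convergence.

\begin{thm}\label{t1}
For $\delta\in[0,1]$ and $\delta$-admissible data there exists a solution. Two solutions with $m(\bu_{0,1})=m(\bu_{0,2})$ satisfy
\[
\mathcal N_\delta(\bu_1-\bu_2)\le C\bigl(\|\bu_{0,1}-\bu_{0,2}\|_{\bV^*}+\|\bff_1-\bff_2\|_{L^2(0,T;\bZ^*)}\bigr),
\]
where $C$ depends only on $\Omega$, $T$ and $L$. In particular, $\bu$ is unique.
\end{thm}

From now on $(\bu,\bmu)$ is a solution for $\delta=0$ with $0$-admissible data $(\bu_0,\bff)$. For $\delta\in(0,1]$, $(\bu^\delta,\bmu^\delta)$ is a solution with $\delta$-admissible data $\bu_0^\delta$ and $\bff^\delta=\bg^\delta+\bh^\delta$.

\begin{thm}\label{t2}
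Suppose that $E_\delta(\bu_0^\delta)+\|\bg^\delta\|_{W^{1,1}(0,T;\bH)}+\|\bh^\delta\|_{L^2(0,T;\bV)}$ is bounded, that $\bu_0^\delta\wto\bu_0$ in $\bZ$, and that $\bff^\delta\wto\bff$ in $L^2(0,T;\bH)$. Then, as $\delta\searrow0$,
\begin{align*}
\bu^\delta\to\bu\quad&\text{strongly in }C^0([0,T];\bH)\cap L^2(0,T;\bZ),\\
\bu^\delta\to\bu\quad&\text{weakly* in }H^1(0,T;\bV^*)\cap L^\infty(0,T;\bZ),\\
\delta\bu^\delta\to0\quad&\text{strongly in }L^\infty(0,T;\bV).
\end{align*}
Moreover, $\bmu^\delta$ is bounded in $L^2(0,T;\bV)$ for small $\delta$, and $(\bu,\bmu')$ is a solution for $\delta=0$ for each of its weak limit points $\bmu'$.
\end{thm}

The next statement gives the pointwise form of the limit problem. When $\Delta u\in L^1(\Omega)$, we understand $\partial_\nu u$ through Green's formula with test functions in $V\cap L^\infty(\Omega)$.

\begin{thm}\label{t3}
Every solution with $\delta=0$ satisfies
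\[
\bu\in L^2(0,T;\bV),\qquad\Delta u\in L^2(0,T;L^1(\Omega)),\qquad\partial_\nu u\in L^2(\Sigma).
\]
There are $\xi\in L^2(0,T;L^1(\Omega))$ and $\xi_\Gamma\in L^2(\Sigma)$ such that, almost everywhere in $Q$ and on $\Sigma$ respectively,
\begin{alignat}{2}
\mu&=-\Delta u+\xi+\pi(u)-f,&\qquad\xi&\in\beta(u),\label{pw1}\\
\mu_\Gamma&=\partial_\nu u+\xi_\Gamma+\pi_\Gamma(u_\Gamma)-f_\Gamma,&\xi_\Gamma&\in\beta_\Gamma(u_\Gamma)+\partial I_{\overline{D(\beta)}}(u_\Gamma).\label{pw2}
\end{alignat}
If $D(\beta_\Gamma)\subseteq\overline{D(\beta)}$, the last inclusion reduces to $\xi_\Gamma\in\beta_\Gamma(u_\Gamma)$.

If \eqref{dom} holds, then $\xi\in L^2(Q)$, and there are $\bxi^\delta\in L^2(0,T;\bH)$ with $\xi^\delta\in\beta(u^\delta)$, $\xi^\delta_\Gamma\in\beta_\Gamma(u^\delta_\Gamma)$ and
\begin{equation}\label{pw3}
a_\delta(\bu^\delta,\bz)+(\bxi^\delta+\bpi(\bu^\delta)-\bff^\delta,\bz)_\bH=(\bmu^\delta,\bz)_\bH\qquad\forall\,\bz\in\bV.
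\end{equation}
In the setting of Theorem~\ref{t2}, one then has $\bxi^\delta\wto\bxi$ in $L^2(0,T;\bH)$ and $\Delta u^\delta\wto\Delta u$ in $L^2(Q)$ along every sequence on which $\bmu^\delta\wto\bmu$.
\end{thm}

The following two theorems are the core of the paper.

\begin{thm}\label{t4}
Let $m(\bu_0^\delta)=m(\bu_0)$ and set
\[
d_\delta:=\|\bu_0^\delta-\bu_0\|_{\bV^*}+\|\bff^\delta-\bff\|_{L^2(0,T;\bZ^*)}.
\]
Then $\mathcal N_\delta(\bu^\delta-\bu)\le C(d_\delta+r(\delta))$ for all $\delta\in(0,1]$, where $C$ and the function $r$ do not depend on the approximating data, and $r$ has the following properties.
\begin{enumerate}
\item[(a)] On every Lipschitz domain, $r(\delta)\le C\delta^{1/2}$ and $r(\delta)=o(\delta^{1/2})$.
\item[(b)] If $\Omega$ is of class $C^{1,\alpha}$, $0<\alpha<1$, and $f_\Gamma\in L^2(0,T;H^s(\Gamma))$ with $s=\min\{\alpha,1/2\}$, then $r(\delta)\le C\rho_\alpha(\delta)$.
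\end{enumerate}
In particular, if $d_\delta=o(\delta^{1/2})$, then $\bu^\delta\to\bu$ strongly in $L^2(0,T;\bV)$.
\end{thm}

\begin{thm}\label{t5}
Let $d\ge2$ and $\beta=\beta_\Gamma=0$, and let $\pi,\pi_\Gamma$ be any Lipschitz functions. In both statements below, the data are independent of $\delta$, $u_0\in C^1(\overline\Omega)$, and $f,f_\Gamma$ are Lipschitz continuous and independent of time.
\begin{enumerate}
\item[(a)] For every positive function $\kappa$ with $\kappa(\delta)\to0$ as $\delta\searrow0$, there are a $C^1$ domain and data such that
\[
\limsup_{\delta\searrow0}\frac{\mathcal N_0(\bu^\delta-\bu)}{\kappa(\delta)\,\delta^{1/2}}=+\infty.
\]
\item[(b)] For every $\alpha\in(0,1)$ there are a $C^{1,\alpha}$ domain, data, and $c>0$ such that $\mathcal N_0(\bu^\delta-\bu)\ge c\rho_\alpha(\delta)$ for all small $\delta$.
\end{enumerate}
\end{thm}

\begin{remark}
If $\bu_0\in\bV$, one may use the same data for all $\delta$, so that $d_\delta=0$. In general, $\bu_0^\delta:=(I+\delta\partial E_0)^{-1}\bu_0$ meets the requirements of Theorem~\ref{t2} for small $\delta$. This follows from $E_0(\bu_0^\delta)+\|\bu_0^\delta-\bu_0\|_\bH^2/(2\delta)\le E_0(\bu_0)$ and Proposition~\ref{p1}(ii). Theorem~\ref{t4} requires no uniform bound on $E_\delta(\bu_0^\delta)$. There one can make $d_\delta$ arbitrarily small, by taking a smaller resolvent parameter and restoring the mean through a convex combination with a constant.
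\end{remark}

\section{Proofs}\label{s3}

The letters $c,C$ denote positive constants independent of $\delta$ and of all regularization parameters. We write $X\simeq Y$ if $cY\le X\le CY$, and we set $\Omega_r:=\{x\in\Omega:\operatorname{dist}(x,\Gamma)<r\}$.

\subsection{Uniform estimates}\label{ss1}

In this subsection time is frozen.

\begin{prop}\label{p1}
Let $\delta\in[0,1]$, $\bp\in\partial E_\delta(\bu)$ and $K:=\|\bp\|_\bH+\|\bu\|_\bH$.
\begin{enumerate}
\item[(i)] Under \eqref{dom} there is $\bxi\in\bH$ with $\xi\in\beta(u)$, $\xi_\Gamma\in\beta_\Gamma(u_\Gamma)$, $\|\bxi\|_\bH\le C(1+K)$, and $a_\delta(\bu,\bz)=(\bp-\bxi,\bz)_\bH$ for all $\bz\in\bV_\delta$.
\item[(ii)] If $\delta=0$, then for arbitrary graphs $\bu\in\bV$ and
\[
\|\bu\|_\bV\le CK,\qquad\int_{\Omega_r}\bigl(|\nabla u|^2+\hb(u)\bigr)\le CK^2r\quad\forall\,r>0,
\]
with $C$ depending only on $\Omega$.
\end{enumerate}
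\end{prop}

\begin{proof}
Let $\beta_\lambda,\beta_{\Gamma,\lambda}$ be the Yosida approximations and $E_{\delta,\lambda}$ the corresponding energy. Let $\bu_\lambda$ minimize
\[
\bz\mapsto E_{\delta,\lambda}(\bz)-(\bp,\bz)_\bH+\tfrac12\|z-u\|_H^2.
\]
These functionals are lower semicontinuous, and coercive on $\bV_\delta$ uniformly in $\lambda$. As $\lambda\searrow0$ they increase to a functional whose only minimizer is $\bu$. Hence $\bu_\lambda\to\bu$ weakly in $\bV_\delta$ and strongly in $\bH$. The Euler equation of $\bu_\lambda$ has the right-hand side $(p+u-u_\lambda,p_\Gamma)$, which tends to $\bp$ in $\bH$.

We drop the index $\lambda$. Thus $\beta,\beta_\Gamma$ are Lipschitz and nondecreasing, vanish at $0$, and
\begin{equation}\label{reg}
a_\delta(\bu,\bz)+\int_\Omega\beta(u)z+\int_\Gamma\beta_\Gamma(u_\Gamma)z_\Gamma=(\bp,\bz)_\bH\qquad\forall\,\bz\in\bV_\delta.
\end{equation}
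The choice $\bz=\bu$ gives $\|u\|_V^2+\int_\Omega\hb(u)\le CK^2$.

\medskip\noindent\textbf{First estimate.}
Let $v\in H_0^1(\Omega)$ solve $-\Delta v=|p|$, so that $v\ge0$. Ne\v cas' theorem \cite[Thm.~4.24]{McL} states that, on a Lipschitz domain, $v\in H^1_0(\Omega)$ and $\Delta v\in H$ imply $\partial_\nu v\in H_\Gamma$ and $\|\partial_\nu v\|_{H_\Gamma}\le C\|\Delta v\|_H$. Put $\gamma:=\max\{\beta_\Gamma,0\}$ and test \eqref{reg} by $z=\gamma(u-v)$, whose trace is $\gamma(u_\Gamma)$. Subtracting Green's formula for $v$, we find
\begin{multline*}
\int_\Omega\gamma'(u-v)|\nabla(u-v)|^2+\delta\int_\Gamma\gamma'(u_\Gamma)|\nabla_\Gamma u_\Gamma|^2+\int_\Omega\beta(u)z+\int_\Gamma\gamma(u_\Gamma)^2\\
=\int_\Omega(p-|p|)z+\int_\Gamma(p_\Gamma-\partial_\nu v)\gamma(u_\Gamma).
\end{multline*}
Where $z>0$ we have $u>v\ge0$, so $\beta(u)z\ge0$. Also $(p-|p|)z\le0$. Hence $\|\gamma(u_\Gamma)\|_{H_\Gamma}\le CK$. The same argument with $\gamma=\min\{\beta_\Gamma,0\}$ and $z=\gamma(u+v)$ controls the negative part, and therefore
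\begin{equation}\label{bd}
\|\beta_\Gamma(u_\Gamma)\|_{H_\Gamma}\le CK.
\end{equation}

\noindent\textbf{Second estimate.}
Condition \eqref{dom} passes to the Yosida approximations. To see this, restore the index and suppose that $r>0$ and $b_1:=\beta_\lambda(r)>b_2:=\beta_{\Gamma,\lambda}(r)$. Then $r-\lambda b_1<r-\lambda b_2\in D(\beta_\Gamma)$, so $b_1\le\beta^\circ(r-\lambda b_2)\le M(1+b_2)$. The case $r<0$ is symmetric. Testing \eqref{reg} by $\beta(u)$ and using \eqref{bd}, we now obtain
\[
\|\beta(u)\|_H^2\le K\|\beta(u)\|_H+K\|\beta(u_\Gamma)\|_{H_\Gamma}\le K\|\beta(u)\|_H+CK(1+K).
\]
As $\lambda\searrow0$, weak compactness and the demiclosedness of the graphs give (i).

\medskip\noindent\textbf{Third estimate.}
Let $\delta=0$ and $q:=p_\Gamma-\beta_\Gamma(u_\Gamma)$, so that $\|q\|_{H_\Gamma}\le CK$. Near a boundary point choose orthonormal coordinates $(x,x_d)$ and a Lipschitz function $\varphi$ such that, with $y:=x_d-\varphi(x)$, the domain is $\{y>0\}$ within $\{|x|<2R,\ |y|<2R\}$. Let $\chi=\chi_1(x)\chi_2(y)$, where $\chi_1,\chi_2$ are Lipschitz with values in $[0,1]$, equal $1$ within distance $R/2$ of the origin, and vanish beyond distance $R$.

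For $0<r<R/2$ write $u^r(x,x_d):=u(x,x_d+r)$, and test \eqref{reg} by $z=\chi(u^r-u)$. With $e:=\frac12|\nabla u|^2+\hb(u)$, convexity gives
\[
\nabla u\cdot\nabla(u^r-u)+\beta(u)(u^r-u)\le e^r-e.
\]
The $L^2$ norm of $u^r-u$ on $\Omega\cap\operatorname{supp}\chi$ is at most $CKr$. Consequently
\[
\int_\Omega\chi(e-e^r)\le CK^2r+CK\|z_\Gamma\|_{H_\Gamma}.
\]
Set $I(r):=\int_{\{0<y<r\}}\chi_1e$. A change of variables shows that the left-hand side equals
\[
I(r)+\int_{\{y>r\}}\chi_1\bigl(\chi_2(y)-\chi_2(y-r)\bigr)e\ \ge\ I(r)-CK^2r.
\]
Integration along vertical segments gives $\|z_\Gamma\|_{H_\Gamma}^2\le CrI(r)$. Thus $I(r)\le CK^2r$, and a finite covering yields
\begin{equation}\label{strip}
\int_{\Omega_r}\bigl(|\nabla u|^2+\hb(u)\bigr)\le CK^2r\qquad\forall\,r>0.
\end{equation}
The averages $r^{-1}\int_0^ru(x,\varphi(x)+y)\,dy$ converge in $L^2$ to the trace as $r\searrow0$. Their gradients have squared $L^2(\{|x|<R/2\})$ norm at most $CI(r)/r\le CK^2$. Hence $\|u_\Gamma\|_{V_\Gamma}\le CK$. Both bounds survive the limit $\lambda\searrow0$ by lower semicontinuity, which proves (ii).
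\end{proof}

For a solution with $\delta=0$, the function $\bp$ in \eqref{sol} lies in $L^2(0,T;\bH)$. Part (ii) therefore gives
\begin{equation}\label{uV}
\bu\in L^2(0,T;\bV).
\end{equation}

\subsection{Existence and continuous dependence}

We prove Theorem~\ref{t1} by the subdifferential method, cf.\ \cite{KNP,CF15}. Let $m_0:=m(\bu_0)$ and $\Pi(\bz):=\int_\Omega\widehat\pi(z)+\int_\Gamma\widehat\pi_\Gamma(z_\Gamma)$. On the Hilbert space $X:=\{\bv\in\bV^*:m(\bv)=0\}$, with norm $\|\cdot\|_*$, consider
\[
\mathcal E(\bv):=(E_\delta+\Pi)(m_0\bone+\bv)+\tfrac\Lambda2\|\bv\|_*^2,
\]
extended by $+\infty$ outside $\bH$. By \eqref{ehr}, for large $\Lambda$ the quadratic form $\frac12\|\nabla v\|_H^2-L\|\bv\|_\bH^2+\Lambda\|\bv\|_*^2$ is nonnegative. Then $\mathcal E$ is convex and its sublevels are bounded in $\bZ$, so it is also lower semicontinuous on $X$.

Suppose first that $\bg\in W^{1,1}(0,T;\bV)$, so that $\cL\bff\in L^2(0,T;X)$. By \cite[Thm.~3.6, Prop.~3.12]{Br73}, the problem
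\[
\bv'+\partial\mathcal E(\bv)\ni\cL\bff+\Lambda\bv,\qquad\bv(0)=\bu_0-m_0\bone\in D(\mathcal E),
\]
has a solution in $H^1(0,T;X)$, along which $\mathcal E$ is absolutely continuous and obeys the chain rule. Set $\bu:=m_0\bone+\bv$ and $\bq:=-\cL^{-1}\bv'+\bff-\bpi(\bu)$. Differentiating $\Pi$ and $\|\cdot\|_*^2$ along segments in the inclusion, we see that $\bu(t)$ minimizes $E_\delta-(\bq(t),\cdot)_\bH$ among elements of mean $m_0$.

The infimum of this functional at mean $k$ is a convex function of $k$. It is finite near $m_0\in\mathcal I$, hence subdifferentiable there. Thus $\bq+\ell\bone\in\partial E_\delta(\bu)$ for some $\ell\in\R$. Taking $\bz=(m_0\pm\eps)\bone$ in \eqref{vi}, with $m_0\pm\eps\in\mathcal I$, shows that every such $\ell$ satisfies
\begin{equation}\label{mean}
|\ell|\le C\bigl(1+\|\bq\|_\bH\bigr)\bigl(1+\|\bu\|_\bH\bigr).
\end{equation}
Since the graph of $\partial E_\delta$ is closed, the least such $\ell$ is a lower semicontinuous function of $(\bu,\bq)$, and so is measurable in time. With $\bmu:=-\cL^{-1}\bv'+\ell\bone$ we obtain \eqref{sol}.

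The chain rule gives
\[
\Bigl[(E_\delta+\Pi)(\bu)-(\bg,\bu)_\bH\Bigr]_0^t+\int_0^t\|\partial_t\bu\|_*^2=\int_0^t\bigl(\langle\partial_t\bu,\bh\rangle-(\partial_t\bg,\bu)_\bH\bigr).
\]
We use $|\Pi(\bu)|\le C(1+\|\bu\|_\bH^2)$, \eqref{ehr}, and $\frac d{dt}\|\bu\|_*^2\le2\|\bu\|_*\|\partial_t\bu\|_*$. For $Y:=1+E_\delta(\bu)+\|\bu\|_*^2$ this leads to
\[
Y(t)+\int_0^t\|\partial_t\bu\|_*^2\le C+C\int_0^t\bigl(1+\|\partial_t\bg\|_\bH\bigr)Y.
\]
By Gronwall's lemma and \eqref{mean},
\begin{equation}\label{en}
\|\bu\|_{H^1(0,T;\bV^*)\cap L^\infty(0,T;\bZ)}+\|E_\delta(\bu)\|_{L^\infty(0,T)}+\|\bmu\|_{L^2(0,T;\bV)}\le C.
\end{equation}
The constant depends on the data only through bounds for $E_\delta(\bu_0)$, $\|\bg\|_{W^{1,1}(0,T;\bH)}$ and $\|\bh\|_{L^2(0,T;\bV)}$, and a compact subset of $\mathcal I$ containing $m_0$.

A general $\bg$ is the limit in $W^{1,1}(0,T;\bH)$ of $(I+\cL/j)^{-1}\bg\in W^{1,1}(0,T;\bV)$ as $j\to\infty$. Bounded sets of $H^1(0,T;\bV^*)\cap L^\infty(0,T;\bZ)$ are relatively compact in $C^0([0,T];\bH)$ by \cite[\S8, Cor.~4]{Sim}. Hence \eqref{en} and the demiclosedness of $\partial E_\delta$ give a solution in the limit, again satisfying \eqref{en}.

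Now let $\bw,\bar\bmu,\bar\bff$ be the differences of two solutions and of their sources. The first equation in \eqref{sol} gives
\[
(\bar\bmu,\bw)_\bH=-\frac12\frac d{dt}\|\bw\|_*^2+m(\bw)(\bar\bmu,\bone)_\bH.
\]
Use each solution as a test function in the inequality \eqref{vi} for the other, and add. With \eqref{ehr} we get
\begin{equation}\label{stab}
\frac d{dt}\|\bw\|_*^2+c\|\bw\|_\delta^2\le C\|\bw\|_*^2+2(\bar\bff,\bw)_\bH+2m(\bw)(\bar\bmu,\bone)_\bH.
\end{equation}
If $m(\bw)=0$, Young's inequality and Gronwall's lemma complete the proof of Theorem~\ref{t1}. By uniqueness of $\bu$ and \eqref{mean}, the bound \eqref{en} holds for every solution.

\subsection{Passage to the limit}

We turn to Theorem~\ref{t2}. For $v_\Gamma\in V_\Gamma$ define the seminorm
\[
\sigma_\delta(v_\Gamma):=\delta\sup\Bigl\{\int_\Gamma\nabla_\Gamma v_\Gamma\cdot\nabla_\Gamma z_\Gamma:\ \bz\in\bV,\ \|\bz\|_\delta\le1\Bigr\}.
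\]
Clearly
\begin{equation}\label{sig}
\sigma_\delta(v_\Gamma)\le\delta^{1/2}\|\nabla_\Gamma v_\Gamma\|_{H_\Gamma}.
\end{equation}
By \eqref{uV}, $\bu$ is an admissible test function for the problem with $\delta>0$. We may thus repeat the derivation of \eqref{stab} with $\bw=\bu^\delta-\bu$. The only new term on the right is $-2\delta\int_\Gamma\nabla_\Gamma u_\Gamma\cdot\nabla_\Gamma w_\Gamma$, which is at most $2\sigma_\delta(u_\Gamma)\|\bw\|_\delta$. Therefore
\begin{multline}\label{stab2}
\frac d{dt}\|\bw\|_*^2+c\|\bw\|_\delta^2\le C\|\bw\|_*^2+C\sigma_\delta(u_\Gamma)^2\\
+2(\bff^\delta-\bff,\bw)_\bH+2m(\bw)(\bmu^\delta-\bmu,\bone)_\bH.
\end{multline}

Under the hypotheses of Theorem~\ref{t2}, $m(\bw)\to0$ and \eqref{en} is uniform for small $\delta$. The functions $\bw$ then lie in a compact subset of $C^0([0,T];\bH)$. It follows that $\int_0^t(\bff^\delta-\bff,\bw)_\bH\to0$ uniformly in $t$. Integrating \eqref{stab2} and applying Gronwall's lemma, we get $\mathcal N_\delta(\bw)\to0$. Together with \eqref{en}, this gives the stated convergences of $\bu^\delta$.

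Let $\bmu^\delta\wto\bmu'$ along a sequence, and put $\bp':=\bmu'+\bff-\bpi(\bu)$. Since $E_0\le E_\delta$, and $E_\delta\to E_0$ on $\bV$, we obtain
\[
\int_0^T\bigl(E_0(\bu)+(\bp',\bz-\bu)_\bH\bigr)\le\int_0^TE_0(\bz)\qquad\forall\,\bz\in L^2(0,T;\bV).
\]
If $\bz\in L^2(0,T;\bH)$ and $E_0(\bz)$ is integrable, apply this to $\bz_\eps:=(I+\eps\partial E_0)^{-1}\bz$. By Proposition~\ref{p1}(ii), $\bz_\eps\in L^2(0,T;\bV)$. Moreover $E_0(\bz_\eps)\le E_0(\bz)$ and $\bz_\eps\to\bz$ in $L^2(0,T;\bH)$. So the inequality holds for $\bz$, which means that $\bp'\in\partial E_0(\bu)$ almost everywhere. Theorem~\ref{t2} is proved.

\subsection{Refined regularity and convergence}

To prove Theorem~\ref{t3}, fix a time at which $\bp\in\partial E_0(\bu)$, and return to the approximation \eqref{reg}. Testing by Lipschitz approximations of $\operatorname{sign}u_\lambda$ gives $\|\beta_\lambda(u_\lambda)\|_{L^1(\Omega)}\le CK$ for small $\lambda$. Next test by $\theta^2\beta_\lambda(u_\lambda)$ with $\theta\in C_c^\infty(\Omega)$. The gradient term is at least $-\int_\Omega\hb_\lambda(u_\lambda)\Delta(\theta^2)$, so $\beta_\lambda(u_\lambda)$ is bounded in $L^2_{\rm loc}(\Omega)$. Recalling \eqref{bd}, we obtain weak limits $\xi\in\beta(u)$ and $\xi^\sharp\in\beta_\Gamma(u_\Gamma)$ such that
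\[
-\Delta u+\xi=p,\qquad\|\xi\|_{L^1(\Omega)}+\|\xi^\sharp\|_{H_\Gamma}\le CK.
\]
By convexity and lower semicontinuity, for all $z\in V$,
\begin{equation}\label{vi2}
\int_\Omega\bigl(\nabla u\cdot\nabla z+\hb(u+z)-\hb(u)-pz\bigr)\ge\int_\Gamma(p_\Gamma-\xi^\sharp)z_\Gamma.
\end{equation}

Let $\chi_r:=\min\{1,(2-\operatorname{dist}(\cdot,\Gamma)/r)_+\}$. For $z\in V\cap L^\infty(\Omega)$, the function $(1-\chi_r)z$ has compact support. Hence
\[
\int_\Omega(\nabla u\cdot\nabla z+z\Delta u)=\lim_{r\searrow0}\int_\Omega z\,\nabla u\cdot\nabla\chi_r.
\]
By \eqref{strip} and $\int_{\Omega_{2r}}z^2\le Cr\|z_\Gamma\|_{H_\Gamma}^2+Cr^2\|\nabla z\|_H^2$, the limit is bounded by $CK\|z_\Gamma\|_{H_\Gamma}$. Thus $\partial_\nu u\in H_\Gamma$, with norm at most $CK$.

Set $\xi_\Gamma:=p_\Gamma-\partial_\nu u$. In \eqref{vi2} take $z=\chi_r\theta\,\mathcal T(k-u)$, where $k\in D(\beta)$, $\mathcal T$ is the truncation to $[-1,1]$, and $\theta$ is Lipschitz with values in $[0,1]$. Since $u+z$ lies between $u$ and $k$, we have $\hb(u+z)-\hb(u)\le\hb(k)$, and $z$ vanishes outside $\Omega_{2r}$. Letting $r\searrow0$ gives
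\[
\int_\Gamma(\xi_\Gamma-\xi^\sharp)\,\theta\,\mathcal T(k-u_\Gamma)\le0.
\]
Now $u_\Gamma\in\overline{D(\beta)}$, and $\theta$ and $k$ are arbitrary. Hence $\xi_\Gamma-\xi^\sharp\in\partial I_{\overline{D(\beta)}}(u_\Gamma)$ almost everywhere.

The functions $\xi,\xi_\Gamma$ are determined linearly by $(\bu,\bp)$, and $K\in L^2(0,T)$. This proves \eqref{pw1}--\eqref{pw2} with the stated integrability. If $D(\beta_\Gamma)\subseteq\overline{D(\beta)}$, the graph in \eqref{pw2} is a monotone extension of $\beta_\Gamma$, and so equals $\beta_\Gamma$.

Under \eqref{dom}, Proposition~\ref{p1}(i) gives $\xi\in L^2(Q)$ and \eqref{pw3}. In the setting of Theorem~\ref{t2} it also bounds $\bxi^\delta$ in $L^2(0,T;\bH)$, and hence $\Delta u^\delta$ in $L^2(Q)$. Passing to the limit in \eqref{pw3} identifies the weak limits and completes the proof.

\subsection{Error estimate}

We prove Theorem~\ref{t4}. Since $m(\bw)=0$, inequality \eqref{stab2} and Gronwall's lemma give the asserted estimate with
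\[
r(\delta):=\|\sigma_\delta(u_\Gamma)\|_{L^2(0,T)}.
\]
By \eqref{uV} and \eqref{sig}, $r(\delta)\le C\delta^{1/2}$. If $v_\Gamma$ belongs to the domain of the self-adjoint operator $\Delta_\Gamma$ in $H_\Gamma$, then $\sigma_\delta(v_\Gamma)\le C\delta\|\Delta_\Gamma v_\Gamma\|_{H_\Gamma}$. This domain is dense in $V_\Gamma$, so \eqref{sig} implies $\delta^{-1/2}\sigma_\delta(v_\Gamma)\to0$ for every $v_\Gamma\in V_\Gamma$. Dominated convergence in time proves (a).

In case (b) we have $p_\Gamma=\mu_\Gamma+f_\Gamma-\pi_\Gamma(u_\Gamma)\in L^2(0,T;H^s(\Gamma))$. It is therefore enough to prove the following stationary estimate.

\begin{prop}\label{p2}
Let $\Omega$ be of class $C^{1,\alpha}$, $0<\alpha<1$, and let $s=\min\{\alpha,1/2\}$. If $\bp\in\partial E_0(\bu)$ and $p_\Gamma\in H^s(\Gamma)$, then for all $\delta\in(0,1]$
\[
\sigma_\delta(u_\Gamma)\le CK_s\,\rho_\alpha(\delta),\qquad K_s:=\|\bp\|_\bH+\|\bu\|_\bH+\|p_\Gamma\|_{H^s(\Gamma)},
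\]
with $C$ depending only on $\Omega$ and $\alpha$.
\end{prop}

\begin{proof}
Put $n:=d-1$. We shall use the elementary bounds, valid for $0<r\le1$,
\begin{equation}\label{int}
r^2\int_0^1(r+y)^{2\alpha-2}\,dy\le C\rho_\alpha(r)^2,\qquad r\le r^{1/2+s}\le\rho_\alpha(r).
\end{equation}

\noindent\textbf{Step 1: tangential differences.}
We work with the approximation \eqref{reg}, for $\delta=0$. Its boundary datum is $p_\Gamma$ itself. Let $\Psi$ be a chart given by Lemma~\ref{lA}, with variables $(x,y)$, $|x|<R$, $0<y<R$, and Jacobian $J$. Set
\[
U:=u\circ\Psi,\qquad P:=p\circ\Psi,\qquad A:=J\,(D\Psi)^{-1}(D\Psi)^{-T}.
\]
Let $P_\Gamma\in H^s(\R^n)$, with norm at most $CK_s$, agree with $p_\Gamma\circ\Psi(\cdot,0)$ for $|x|\le R/2$. The chart preserves surface measure. So for $z\in H^1$ supported in $\{|x|\le R/2,\ 0\le y\le R/2\}$,
\begin{equation}\label{flat}
\int A\nabla U\cdot\nabla z+\int J\beta(U)z+\int_{y=0}\beta_\Gamma(U)z=\int JPz+\int_{y=0}P_\Gamma z.
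\end{equation}
Let $\zeta$ be a smooth cutoff, equal to $1$ near the origin and supported in $\{|x|\le R/4,\ |y|\le R/4\}$. For $\tau\in\R^n$ with $0<|\tau|\le R/8$, write
\[
D_\tau F(x,y):=F(x+\tau,y)-F(x,y),\qquad\omega_\tau(y):=|\tau|^2(|\tau|+y)^{2\alpha-2}.
\]

We claim that, for $|x|,y\le R/2$,
\begin{equation}\label{coef}
|D_\tau A|^2+|D_{-\tau}(\zeta^2D_\tau J)|\le C\omega_\tau(y).
\end{equation}
Lemma~\ref{lA} gives $|DA|\le Cy^{\alpha-1}$, and hence $A\in C^{0,\alpha}$. For $y\ge|\tau|$, the claim follows from the bounds on $DA$, $DJ$ and $D^2J$. For $y\le|\tau|$, it follows from $A\in C^{0,\alpha}$ and $|J-1|\le Cy^{2\alpha}$. Since $\omega_\tau$ is decreasing, the layer-cake formula, \eqref{strip} and \eqref{int} give
\begin{equation}\label{wt}
\int\omega_\tau(y)\bigl(|\nabla U|^2+\hb(U)\bigr)\le CK_s^2\int_0^R\omega_\tau(y)\,dy\le CK_s^2\rho_\alpha(|\tau|)^2.
\end{equation}

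Take $z=D_{-\tau}(\zeta^2D_\tau U)$ in \eqref{flat}, recall that $D_{-\tau}$ is the adjoint of $D_\tau$, and put $\mathcal X:=\|\zeta\nabla D_\tau U\|_{L^2}$. The $L^2$ norm of $D_\tau U$ on $\operatorname{supp}\zeta$ is at most $CK_s|\tau|$. Using $D_\tau(A\nabla U)=A(\cdot+\tau)\nabla D_\tau U+(D_\tau A)\nabla U$ and \eqref{coef}--\eqref{wt}, we find
\[
\int D_\tau(A\nabla U)\cdot\nabla(\zeta^2D_\tau U)\ge c\mathcal X^2-CK_s^2\rho_\alpha(|\tau|)^2.
\]
For the bulk nonlinearity, convexity gives
\[
\beta(U)D_\tau U\le D_\tau\hb(U)\le\beta(U(\cdot+\tau))D_\tau U.
\]
As $J>0$, it follows that
\begin{align*}
\int\zeta^2D_\tau\bigl(J\beta(U)\bigr)D_\tau U&\ge\int\zeta^2D_\tau J\,D_\tau\hb(U)\\
&=\int\hb(U)\,D_{-\tau}(\zeta^2D_\tau J)\ge-CK_s^2\rho_\alpha(|\tau|)^2.
\end{align*}
The boundary nonlinearity contributes $\int_{y=0}\zeta^2D_\tau\beta_\Gamma(U)\,D_\tau U\ge0$.

By Plancherel's theorem, $\|D_\tau P_\Gamma\|_{H^{-1/2}}\le C|\tau|^{1/2+s}\|P_\Gamma\|_{H^s}$. With the trace theorem and \eqref{int}, the right-hand side of \eqref{flat} is therefore at most
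\[
CK_s\bigl(|\tau|+|\tau|^{1/2+s}\bigr)\|\zeta^2D_\tau U\|_{H^1}\le CK_s\rho_\alpha(|\tau|)\bigl(\mathcal X+K_s|\tau|\bigr).
\]
We conclude that $\mathcal X\le CK_s\rho_\alpha(|\tau|)$, and the same bound holds for $\|D_\tau(\zeta U)\|_{H^1}$. Now take traces and let $\lambda\searrow0$. The function $v:=(\zeta U)(\cdot,0)$ built from the original $u$ satisfies
\begin{equation}\label{nik}
\|D_\tau v\|_{H^{1/2}(\R^n)}\le CK_s\rho_\alpha(|\tau|)\quad(0<|\tau|\le1),\qquad\|v\|_{H^1(\R^n)}\le CK_s.
\end{equation}
The second bound comes from Proposition~\ref{p1}(ii), and it implies the first when $|\tau|>R/8$.

\medskip\noindent\textbf{Step 2: the bound on $\sigma_\delta$.}
For scalar or vector $F\in L^2(\R^n)$ let
\begin{equation}\label{Qd}
\mathcal Q_\delta(F):=\int_{\R^n}\frac{|k|\,|\widehat F(k)|^2}{1+\delta|k|}\,dk\simeq\int_{\R^n}\frac{\|D_\tau F\|_{L^2}^2}{(|\tau|+\delta)^{n+1}}\,d\tau.
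\end{equation}
The equivalence holds because $\int(1-\cos(k\cdot\tau))(|\tau|+\delta)^{-n-1}d\tau\simeq\min\{|k|,1/\delta\}$.

Averaging the square of \eqref{nik} over $|\tau|<r$ gives
\[
\int|k|\min\{1,r^2|k|^2\}\,|\widehat v|^2\,dk\le CK_s^2\rho_\alpha(r)^2.
\]
Since $|k|^2/(1+\delta|k|)\le\delta^{-1}\int_0^\delta\min\{1,r^2|k|^2\}\,r^{-2}dr$, and $\alpha>0$, we deduce
\[
\mathcal Q_\delta(\nabla v)\le\frac{CK_s^2}\delta\int_0^\delta\frac{\rho_\alpha(r)^2}{r^2}\,dr\le CK_s^2\,\frac{\rho_\alpha(\delta)^2}{\delta^2}.
\]
Let $G$ be a bounded $C^{0,\alpha}$ matrix field on $\R^n$ that agrees on $\operatorname{supp}v$ with the inverse metric of $\Gamma$ in the chart. The second form in \eqref{Qd}, together with \eqref{int}, yields
\[
\mathcal Q_\delta(G\nabla v)\le C\mathcal Q_\delta(\nabla v)+C\|\nabla v\|_{L^2}^2\int\frac{\min\{|\tau|^{2\alpha},1\}}{(|\tau|+\delta)^{n+1}}\,d\tau\le CK_s^2\,\frac{\rho_\alpha(\delta)^2}{\delta^2}.
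\]

Finally, choose finitely many charts and a Lipschitz partition of unity on $\Gamma$, each member $\theta$ of which is supported where the corresponding $\zeta$ equals $1$. For $\bz\in\bV$ let $z_\theta:=(\theta z_\Gamma)\circ\Psi(\cdot,0)$. Then
\begin{align*}
\Bigl|\int_\Gamma\nabla_\Gamma u_\Gamma\cdot\nabla_\Gamma(\theta z_\Gamma)\Bigr|=\Bigl|\int_{\R^n}G\nabla v\cdot\nabla z_\theta\Bigr|
&\le\mathcal Q_\delta(G\nabla v)^{1/2}\Bigl(\int|k|(1+\delta|k|)|\widehat{z_\theta}|^2\Bigr)^{1/2}\\
&\le CK_s\,\frac{\rho_\alpha(\delta)}\delta\,\|\bz\|_\delta.
\end{align*}
Summing over the partition proves the proposition, and with it Theorem~\ref{t4}.
\end{proof}

\subsection{Optimality}

It remains to prove Theorem~\ref{t5}. Let $\mathcal O\subset\R^2$, $v$ and $\mathcal R$ be given by Lemma~\ref{lB}. If $d=2$, take $\Omega=\mathcal O$ and read $\chi=1$ below. If $d\ge3$, let $\mathfrak g$ be the Minkowski gauge of $\mathcal O$ and set
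\[
\Omega:=\{(x,x')\in\R^2\times\R^{d-2}:\ \mathfrak g(x)^2+(|x'|^2-1)_+^3<1\}.
\]
The defining function has the regularity of $\partial\mathcal O$, and its gradient does not vanish on $\Gamma$. So $\Omega$ is a bounded star-shaped domain of class $C^1$ or $C^{1,\alpha}$, respectively. It is a cylinder over $\mathcal O$ for $|x'|<1$. Fix a nonzero $\chi\in C_c^\infty(\{|x'|<1\})$ and define
\[
u_0:=v(x)\chi(x'),\qquad f:=-\Delta u_0+\pi(u_0),\qquad f_\Gamma:=\chi+\pi_\Gamma(u_{0\Gamma}).
\]
These data have the regularity claimed. Since $\partial_\nu u_0=\chi$, the limit problem has the stationary solution $\bu=\bu_0$, $\bmu=0$.

Let $\bw:=\bu^\delta-\bu$ and $e_\delta:=\mathcal N_0(\bw)$. For every $\bz\in\bV$,
\[
\delta\int_\Gamma\nabla_\Gamma u_\Gamma\cdot\nabla_\Gamma z_\Gamma=\bigl(\bmu^\delta-\bpi(\bu^\delta)+\bpi(\bu),\bz\bigr)_\bH-a_\delta(\bw,\bz).
\]
We integrate over $(0,T)$. The choice $\bz=\bone$ bounds the mean of $\int_0^T\bmu^\delta$ by $Ce_\delta$. Also $\cL\int_0^T\bmu^\delta=-\bw(T)$. Hence $\|\int_0^T\bmu^\delta\|_\bV\le Ce_\delta$, and
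\begin{equation}\label{low}
\delta T\int_\Gamma\nabla_\Gamma u_\Gamma\cdot\nabla_\Gamma z_\Gamma\le Ce_\delta\|\bz\|_\bZ+\delta\Bigl|\int_\Sigma\nabla_\Gamma w_\Gamma\cdot\nabla_\Gamma z_\Gamma\Bigr|.
\end{equation}
Let $z$ be the harmonic extension of $z_\Gamma=\chi(x')\phi$, where $\phi$ is the real trigonometric polynomial in the arclength of $\partial\mathcal O$ with coefficients
\[
\widehat\phi_k=\frac{|k|\,\widehat v_k}{(1+\delta|k|)^2},\qquad|k|\le N.
\]
Let $\mathcal R_N$ be the sum defining $\mathcal R(\delta)$, restricted to $|k|\le N$. The cylindrical part of $\Gamma$ is intrinsically flat. By Parseval's identity, the left-hand side of \eqref{low} is therefore at least $c\delta\mathcal R_N$. After an integration by parts on $\Gamma$, the right-hand side is at most
\[
Ce_\delta\bigl(\|\phi\|_{H^{1/2}}+\delta\|\phi\|_{H^{3/2}}\bigr)\le Ce_\delta\mathcal R_N^{1/2}.
\]
Letting $N\to\infty$, we obtain $e_\delta\ge c\,\delta\,\mathcal R(\delta)^{1/2}$. Both assertions of Theorem~\ref{t5} now follow from Lemma~\ref{lB}.

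\appendix
\section{Appendix}

\begin{lem}\label{lA}
Let $\Omega$ be of class $C^{1,\alpha}$, $0<\alpha<1$, let $n=d-1$, and let $x_0\in\Gamma$. There are $R\in(0,1)$ and a $C^1$ diffeomorphism $\Psi$ of $\{(x,y)\in\R^n\times\R:|x|\le R,\ 0\le y\le R\}$ onto a neighbourhood of $x_0=\Psi(0)$ in $\overline\Omega$, with $\Psi^{-1}(\Gamma)=\{y=0\}$ and the following properties. The area element of $\Psi(\cdot,0)$ equals $1$. For $y>0$, $\Psi$ is smooth and, with $J:=|\det D\Psi|$,
\[
|D^2\Psi|\le Cy^{\alpha-1},\qquad|D^k(J-1)|\le Cy^{2\alpha-k}\quad(k=0,1,2).
\]
\end{lem}

\begin{proof}
Write $F\in S^\gamma$ if, near the origin and for $y>0$, $F$ is smooth and $|D^kF|\le C_ky^{\gamma-k}$ for all $k\ge0$. Then $S^\gamma S^{\gamma'}\subset S^{\gamma+\gamma'}$. We shrink $R$ whenever needed.

\emph{The boundary parametrization.}
Represent $\Gamma$ as a graph over a ball $\mathcal B\subset\R^n$, with area element $j$. The Dacorogna--Moser theorem \cite{DM} states that, for a positive $j\in C^{0,\alpha}(\overline{\mathcal B})$ with mean value $\bar\jmath$, there is a $C^{1,\alpha}$ diffeomorphism of $\overline{\mathcal B}$ with Jacobian $j/\bar\jmath$. For $n=1$ one simply takes a primitive. Composing the graph map with the inverse of this diffeomorphism, translating and rescaling, we obtain a $C^{1,\alpha}$ parametrization $\psi$ with $\psi(0)=x_0$ and area element $1$.

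\emph{A mollified extension.}
Let $N:=-\nu\circ\psi\in C^{0,\alpha}$. With an even mollifier $\eta$ supported in the unit ball, set
\[
\Phi(x,y):=\int\eta(z)\bigl(\psi(x-yz)+yN(x-yz)\bigr)\,dz.
\]
Each entry of $D\Phi$ is a finite sum of terms $\int\widetilde\eta(z)G(x-yz)\,dz$, with $\widetilde\eta\in C_c^\infty$ and $G\in C^{0,\alpha}$. A derivative of order $k\ge1$ of such a term is $y^{-k}$ times a term of the same kind with $\int\widetilde\eta=0$. Hence $\Phi$ is $C^1$ near the origin, $D^2\Phi\in S^{\alpha-1}$, and $D\Phi(x,0)=(D\psi,N)$. This matrix has determinant $\pm1$, so
\[
F:=1-|\det D\Phi|\in S^\alpha.
\]

\emph{Correction of the volume.}
Define the vector field
\[
Y(x,y):=\int_0^y\!\!\int\eta(z)\,(z,1)\,F\bigl(x-(y-t)z,t\bigr)\,dz\,dt.
\]
In its divergence the terms containing $\nabla_xF$ cancel, so $\operatorname{div}Y=F$. We claim that $Y\in S^{1+\alpha}$. Split the integral by a smooth cutoff in $t/y$. Where $t\le2y/3$, use $x-(y-t)z$ as the integration variable, so that derivatives fall on a kernel of scale $y$. Where $t\ge y/3$, use $t/y$ as the integration variable and differentiate $F$. Each part is $O(y^{1+\alpha})$, and each derivative costs a factor $C/y$. This proves the claim.

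Extend $Y$ by $0$ to $y\le0$ and put $\Psi:=\Phi\circ(\mathrm{id}+Y)$. Then $\Psi(\cdot,0)=\psi$ and $D\Psi(\cdot,0)=(D\psi,N)$. The inverse function theorem gives the mapping properties. For $\sigma\in[0,1]$, the last component of $\mathrm{id}+\sigma Y$ is comparable to $y$, and the derivatives of this map of order $k\ge1$ are $O(y^{1-k})$. So composition with it preserves each class $S^\gamma$, uniformly in $\sigma$. This gives the bound on $D^2\Psi$, and also
\[
F\circ(\mathrm{id}+Y)-F=Y\cdot\int_0^1\nabla F\circ(\mathrm{id}+\sigma Y)\,d\sigma\in S^{2\alpha}.
\]
Since $DY\in S^\alpha$, we have $\det(I+DY)-1-F\in S^{2\alpha}$. The terms linear in $F$ therefore cancel in
\[
J=\bigl(1-F\circ(\mathrm{id}+Y)\bigr)\det(I+DY),
\]
and $J-1\in S^{2\alpha}$.
\end{proof}

\begin{lem}\label{lB}
Let either a function $\kappa$ as in Theorem~\ref{t5} or a number $\alpha\in(0,1)$ be given. There is a bounded star-shaped domain $\mathcal O\subset\R^2$, with radial function of class $C^1$ or $C^{1,\alpha}$ respectively, and there is $v\in C^1(\overline{\mathcal O})$ with
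\[
\Delta v\in C_c^\infty(\mathcal O),\qquad\partial_\nu v=1\ \text{ on }\partial\mathcal O,
\]
such that the following holds. Let $\widehat v_k$ be the Fourier coefficients of $v_{|\partial\mathcal O}$ with respect to arclength, and let
\[
\mathcal R(\delta):=\sum_{k\in\mathbb Z}\frac{|k|^3|\widehat v_k|^2}{(1+\delta|k|)^2}.
\]
In the first case, $\limsup_{\delta\searrow0}\delta\mathcal R(\delta)/\kappa(\delta)^2=+\infty$. In the second, $\delta^2\mathcal R(\delta)\ge c\rho_\alpha(\delta)^2$ for all small $\delta$.
\end{lem}

\begin{proof}
In the second case let $c_j:=2^{-j\alpha}$ and $n_j:=2^j$, $j\ge1$. In the first, let $c_j:=2^{-j^2}$ and choose increasing integers $n_j$ so large that
\[
\sum_{i<j}c_i^2n_i\le c_j^2n_j,\qquad\kappa(\delta_j)\le c_j/j,\qquad\text{where }\delta_j:=1/(jn_j).
\]
On the closed unit disc $\overline{\mathbb D}$ consider $P(\zeta):=\eps\sum_jc_j\zeta^{n_j}$, with $\eps>0$ small. Put
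\[
b(\theta):=\operatorname{Im}P(e^{i\theta})=\eps\sum_jc_j\sin(n_j\theta).
\]

\emph{The domain.}
Let $G$ be the holomorphic function with $\operatorname{Im}G(0)=0$ and $\operatorname{Re}G=\operatorname{Re}P+\ln\cos b$ on $\partial\mathbb D$. Absolutely convergent Fourier series form a Banach algebra, so the Taylor coefficients of $G$ have $\ell^1$ norm $O(\eps)$. In the second case, the Weierstrass series $P$ is $C^{0,\alpha}$ on $\partial\mathbb D$. Conjugation preserves this class by Privalov's theorem \cite[Ch.~III]{Zy}, so $G\in C^{0,\alpha}(\overline{\mathbb D})$.

Set $\Phi(\zeta):=\int_0^\zeta e^G$ and fix $\eps$ so that $|\Phi'-1|\le1/4$ and $|b|\le1$. Then $\Phi$ is a $C^1$ diffeomorphism of $\overline{\mathbb D}$ onto its image. Also $|\Phi/\zeta-1|\le1/4$, so $\operatorname{Re}(\zeta\Phi'/\Phi)>0$. Thus $\mathcal O:=\Phi(\mathbb D)$ is star-shaped and has the stated regularity.

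\emph{The function.}
Let $U_0$ be smooth and equal to $\ln|\zeta|$ for $|\zeta|\ge1/2$, and define
\[
U(\zeta):=U_0(\zeta)+\operatorname{Re}\int_0^\zeta\frac{e^{P(\sigma)}-1}\sigma\,d\sigma,\qquad v:=U\circ\Phi^{-1}.
\]
Then $v\in C^1(\overline{\mathcal O})$ and $\Delta v\in C_c^\infty(\mathcal O)$. On $\partial\mathbb D$ we have
\[
\partial_rU=\operatorname{Re}e^P=|\Phi'|,\qquad\partial_\theta U=-\operatorname{Im}e^P.
\]
Hence $\partial_\nu v=1$, and the arclength derivative of $v$ is $v'=-\tan b$.

\emph{The lower bounds.}
Let $q(\delta):=\delta\sum_k|k|^3|\widehat v_k|^2/(1+\delta|k|)$. By the periodic version of \eqref{Qd}, for $\delta\le1$,
\[
q(\delta)\simeq\delta\iint_{\partial\mathcal O\times\partial\mathcal O}\frac{|v'(s_1)-v'(s_2)|^2}{(\operatorname{dist}(s_1,s_2)+\delta)^2}\,ds_1\,ds_2.
\]
Arclength is a bi-Lipschitz function of $\theta$, and $\tan$ is bi-Lipschitz on $[-1,1]$. The right-hand side is thus comparable to the same expression for $b$ on the circle, which gives
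\begin{equation}\label{q}
q(\delta)\simeq\sum_jc_j^2\min\{1,\delta n_j\}.
\end{equation}
Moreover $q'=\mathcal R$, and $\mathcal R$ is decreasing. Hence
\begin{equation}\label{q2}
q(\Lambda\delta)-q(\delta)\le\Lambda\delta\,\mathcal R(\delta)\qquad\forall\,\Lambda\ge1.
\end{equation}

In the second case, \eqref{q} reads $q(\delta)\simeq\rho_\alpha(\delta)^2/\delta$. For a fixed large $\Lambda$ we then have $q(\Lambda\delta)\ge2q(\delta)$ for all small $\delta$, and \eqref{q2} gives the claim.

In the first case, \eqref{q} gives $q(1/n_j)\ge c\,c_j^2$ and $q(\delta_j)\le Cc_j^2/j$. By \eqref{q2} with $\Lambda=j$, we obtain $\delta_j\mathcal R(\delta_j)\ge c\,c_j^2/j\ge c\,j\,\kappa(\delta_j)^2$ for large $j$.
\end{proof}

\end{document}
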